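# Sharp Collision-Energy Bounds for Black Holes with Retrograde Accretion Disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle falling from infinity can strike a retrograde accretion disk at very high center-of-mass (CM) energy only after passing through the disk plane many times. We determine the exact supremum of the collision energy after at most $N$ passages, for every $N\ge0$. The supremum is taken over all Kerr spins and all timelike or null geodesics from infinity, and it is approached by photons that are not critical. It implies $E_{\rm cm}^2<m_{[1]}^2+m_{[2]}^2+60\,e^{\pi N}E_{[1]}E_{[2]}$. In particular, a proton falling from rest onto the protons of an opaque retrograde disk cannot exceed $E_{\rm cm}=7.3$ GeV, whatever the spin. For two particles from infinity, we obtain a bound that is asymptotically exact at large $N$.

---

Collisions near an extremal black hole (BH) can have arbitrarily large center-of-mass (CM) energy when one particle carries a critical angular momentum. This is the Bañados–Silk–West (BSW) effect [1]. The required spin, fine-tuning and approach time all limit its astrophysical relevance [2–4], but accretion disks may supply suitable particles naturally [5]. Mummery and Silk [6] proposed that a retrograde disk, struck by particles from infinity, acts as a supercollider.

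Gates [7] observed that the infalling particle must first survive repeated passages through the disk, and bounded the CM energy in terms of the number $N$ of prior equatorial crossings. Those bounds were obtained numerically for $N\le4$, at extremal spin, and for exactly critical particles. They leave open whether a detuned particle, a particle reflected near the horizon, or a non-extremal BH could do much better.

Here we remove all of these restrictions. For a retrograde disk we find the exact bound for every $N$, Eq. (13), and prove that it is optimal. It lies above the value reached by the critical photon that maximizes the energy in Ref. [7]. We also treat two particles from infinity, Eq. (15). We use the abbreviations marginally bound (MB), unbound (UB), retrograde disk (RD) and marginally stable circular orbit (MSCO). We set $G_N=c=1$ and take $0\le a\le M$. Unless $M$ is displayed or other units are specified, $M=1$.

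*CM energy —* A geodesic has mass $m$, energy $E>0$, angular momentum $L$ and Carter constant $Q$ [8]. We define

$$
\bar m=\frac mE,\quad \lambda=\frac LE,\quad \eta=\frac Q{E^2},\quad \Lambda=a(\lambda-a),\quad K=\eta+(\lambda-a)^2 ,
$$

together with $P=r^2-\Lambda$, $\Delta=r^2-2Mr+a^2$ and $\Sigma=r^2+a^2\cos^2\theta$. Collisions occur at $r\ge r_{\rm H}=M+\sqrt{M^2-a^2}$, with

$$
E_{\rm cm}^2=m_{[1]}^2+m_{[2]}^2+2E_{[1]}E_{[2]}\,\gamma,\qquad \gamma=-\frac{p_{[1]}\cdot p_{[2]}}{E_{[1]}E_{[2]}} .\tag{1}
$$

The invariant $\gamma$ plays the role of the squared enhancement factor of Ref. [7], but it retains the finite angular term.

Our main variable is $y=p_r/E$ in ingoing Kerr coordinates. It is nonnegative because $-\partial_r$ is future-directed and null. The angular momentum components form the two-vector $\mathbf k=(p_\theta/E,\ \lambda/\sin\theta-a\sin\theta)$, and $K=|\mathbf k|^2+\bar m^2a^2\cos^2\theta\ge0$. The inverse metric gives

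$$
\Sigma\gamma=y_{[1]}P_{[2]}+y_{[2]}P_{[1]}-\Delta y_{[1]}y_{[2]}-\mathbf k_{[1]}\cdot\mathbf k_{[2]} .\tag{2}
$$

Let $\mathbf j=[\mathbf k+(0,ay\sin\theta)]/\sqrt\Sigma$ and $H=2Mr/\Sigma$. Then Eq. (2) and the mass shell become

$$
\gamma=y_{[1]}+y_{[2]}+(H-1)y_{[1]}y_{[2]}-\mathbf j_{[1]}\cdot\mathbf j_{[2]},\qquad |\mathbf j|^2=2y+(H-1)y^2-\bar m^2 .
$$

Since $H\le2$, every collision obeys

$$
\gamma\le(1+y_{[1]})(1+y_{[2]})-1+\prod_{i=1,2}\sqrt{y_{[i]}^2+2y_{[i]}-\bar m_{[i]}^2}\,.\tag{3}
$$

Equality holds at the equator of an extremal horizon when the two vectors $\mathbf j$ are antiparallel. We can therefore bound the CM energy by bounding $y$ for each particle separately.

*Collision particles —* Define

$$
h(y)=y^2-2y+\bar m^2,\qquad B(y)=a^2y^2+2\Lambda y+K=(ay+\lambda-a)^2+\eta .
$$

The mass shell is

$$
f(r,y)\equiv\Delta y^2-2Py+\bar m^2r^2+K=r^2h-2Mry^2+B=0 .\tag{4}
$$

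The function $f/2$ generates the radial motion in Mino time $\tau$ [9]:

$$
\dot r=\Delta y-P,\qquad \dot y=My^2-rh .\tag{5}
$$

On the mass shell, each variable obeys its own equation,

$$
\dot r^2=R(r)\equiv P^2-\Delta(K+\bar m^2r^2),\qquad \dot y^2=M^2y^4-hB .\tag{6}
$$

MB/UB particles have $v=\sqrt{1-\bar m^2}\in[0,1]$. They leave infinity at $\tau=0$ with $y\to1-v$, and $y<1+v$ at early times. Their polar coordinate $z=\cos\theta$ obeys

$$
\dot z^2=\eta-\omega^2z^2-a^2v^2z^4,\qquad \omega^2=K+2\Lambda+a^2\bar m^2 .\tag{7}
$$

If $\omega^2>0$ and $z\not\equiv0$, then $\eta>0$, and equatorial crossings are separated by a fixed Mino time $\hat G_\theta$. Put

$$
\beta^4=\omega^4+4a^2v^2\eta=B(1-v)B(1+v),\qquad \alpha^2=\tfrac12(\omega^2+\beta^2).
$$

Then $\hat G_\theta=\int_0^\pi(\alpha^2\cos^2\psi+\beta^2\sin^2\psi)^{-1/2}d\psi$, so $\pi/\hat G_\theta$ is Gauss's arithmetic–geometric mean of $\alpha$ and $\beta$. Hence

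$$
\pi/\hat G_\theta\ \ge\ \sqrt{\alpha\beta}\ \ge\ \omega^{1/4}\beta^{3/4}\ \ge\ \omega .\tag{8}
$$

We count every crossing at finite radius before the collision. A particle with $z\equiv0$ never leaves the disk, so it has no finite crossing number.

RD particles follow Cunningham's prescription [10]. They move on retrograde circular orbits down to the MSCO, and then plunge with its conserved quantities. Appendix A shows that at every spin and radius they satisfy

$$
y\le\frac{189}{80},\qquad \sqrt{y^2+2y-\bar m^2}\le\frac{243}{80},\tag{9}
$$

with equality at the extremal horizon.

*Scattering-moderated CM energy —* Consider first a photon with $\lambda=2-\delta$, $0<\delta<1$ and $\eta\to0^+$, falling into an extremal BH. It reaches the horizon with $y=(1-\delta)^2/(2\delta)$. On the way, it accumulates the polar phase $\pi\tau/\hat G_\theta=\Phi(\delta)$, where

$$
\Phi(\delta)=\int_0^1\left[\frac{1+2\ell^2u^3}{\ell(\ell+2)}-u^2\right]^{-1/2}du,\qquad \ell=1-\delta ,\tag{10}
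$$

and $u=1/r$. The $\ell$ derivative of the bracket has the sign of $2\ell^2u^3-\ell-1<0$. Thus $\Phi$ decreases strictly from $\infty$ to $0$ as $\delta$ runs from $0$ to $1$, and we may define

$$
\Phi(\delta_N)=(N+1)\pi,\qquad y_N=\frac{(1-\delta_N)^2}{2\delta_N},\qquad n_N=\delta_N^{-1/2}.\tag{11}
$$

Appendix B shows that $3.06<n_0<3.07$, that $3.73<y_0<3.77$, and that $n_N>10$ for $N\ge1$.

Our central result is that no other particle does better than this photon. **For every spin, an MB/UB particle that has crossed the equatorial plane at most $N$ times satisfies**

$$
y\le y_N\qquad(r\ge r_{\rm H}).\tag{12}
$$

The particle may be ingoing or outgoing, and its conserved quantities are arbitrary. We derive the consequences first and prove Eq. (12) in the next section.

Let such a particle collide with an RD particle (scenario 2 of Ref. [7]). Then

$$
\boxed{\ \sup\gamma=\Gamma_N\equiv\frac{16}{5\delta_N}-1+\frac{13}{80}\delta_N\ }\tag{13}
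$$

where the supremum runs over spins, geodesics and collision radii.

The upper bound follows by inserting Eqs. (9) and (12) into Eq. (3), using $1+y_N=(\delta_N^{-1}+\delta_N)/2$.

To approach it, take the photon above with $\delta$ slightly larger than $\delta_N$ and $\eta>0$ small. It reaches the horizon in Mino time less than $(N+1)\hat G_\theta$. Choose its initial polar phase so that it meets the disk just outside the horizon. It then has at most $N$ prior crossings. In the limit, both vectors $\mathbf j$ are azimuthal, with components $y_N+1-\delta_N>0$ and $-243/80$. Equation (3) is therefore saturated.

Appendix B makes the bound explicit:

$$
\begin{gathered}
28.9<\Gamma_0<29.2,\qquad \Gamma_N<30\,e^{\pi N}\quad(N\ge0),\\
\lim_{N\to\infty}e^{-\pi N}\Gamma_N=\tfrac{4}{45}(7+4\sqrt3)\,e^\pi\approx28.65 .
\end{gathered}\tag{14}
$$

For comparison, the maximizer found in Ref. [7] is the critical photon with $\lambda=2$ and $\eta\to0$. For it, Eq. (6) reads $\dot y^2=3y^2+2y$, so it reaches at most $y=[\cosh((N+1)\pi)-1]/3$. This is $3.53$ at $N=0$, below $y_0$. At large $N$, both $y_N$ and $\Gamma_N$ exceed their critical counterparts by the factor $(7+4\sqrt3)/12\approx1.16$.

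Now let two MB/UB particles collide at any latitude (scenario 3 of Ref. [7]). Label them so that $y_{[1]}\ge y_{[2]}$. Particle 1 then takes the role of the critical particle, and we restrict only its crossing number to at most $N$. We find

$$
9y_N+7<\sup\gamma\le\min\left\{2y_N^2+4y_N,\ 9y_N+97\right\}.\tag{15}
$$

In particular, $41<\sup\gamma<44$ for $N=0$, and $\sup\gamma\sim9y_N$ at large $N$.

For the lower bound, replace the RD particle by an equatorial photon with $\lambda\to-7$ from above. It has $y\to32/9$ at the horizon, which gives $\gamma\to9y_N+8-40\delta_N/9$. The first upper bound is Eq. (3).

For the second upper bound, use $y(2P-\Delta y)=K+\bar m^2r^2$ and $y_{[2]}\le y_{[1]}$ in Eq. (2):

$$
\Sigma\gamma\le y_{[1]}P_{[2]}+\tfrac12(K_{[1]}+r^2)+\sqrt{K_{[1]}K_{[2]}} .
$$

It remains to show that $K\le64r^2$ and $P\le9r^2$ for each particle. If $\eta\ge0$, then $|\Lambda|\le a\sqrt K$. The particle has passed $r'=\max(r,4)$, so $R(r')\ge0$ and

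$$
\sqrt K\le\frac{r'^2}{\sqrt{\Delta(r')}-a}\le\frac{r'^2}{r'-2}\le8r .
$$

Both estimates follow. If $\eta<0$, polar motion requires $|\lambda|<a$, so $K\le4$ and $|\Lambda|\le2$, and they hold again.

*Proof of the crossing bound —* Write $Y=y_N$, and suppose that $y$ first reaches $Y$ at time $\tau_f$ and radius $r_f\ge r_{\rm H}$. We will show that

$$
\tau_f\ge(N+1)\hat G_\theta .\tag{16}
$$

Any event with $y>Y$ occurs strictly later, and is therefore preceded by at least $N+1$ crossings. This gives Eq. (12).

**Step 1: moving the endpoint to the horizon.** At $\tau_f$ we have $\dot y\ge0$. Equations (4)–(6) then give

$$
r_f=\frac{B(Y)}{MY^2+\sqrt{M^2Y^4-h(Y)B(Y)}} .
$$

Increase $M$ at fixed $a,\lambda,\eta,\bar m$. This leaves the polar motion unchanged. The expression for $r_f$ decreases while $r_{\rm H}$ grows without bound, so the two agree at some $M'\ge M$.

Choose units in which this common radius is $1$, and define

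$$
M'=1-\epsilon,\qquad a^2=1-2\epsilon,\qquad \delta=1-\Lambda,\qquad 0\le\epsilon\le\tfrac12 .
$$

Equations (4) and (7) become

$$
K+\bar m^2=2\delta Y,\qquad \omega^2=2+2\delta(Y-1)-2\epsilon\bar m^2 .\tag{17}
$$

Thus $\delta\ge0$ and $\omega^2>0$. It follows in turn that $\eta>0$, $K>0$ and $\delta>0$. We also have

$$
D\equiv K+\bar m^2\Lambda=\delta(2Y-\bar m^2)>0 .
$$

Finally, $(1-\delta)^2=\Lambda^2\le a^2K\le2\delta Y$, which implies $\delta\ge\delta_N$.

We claim that

$$
\tau_f\ge\int_1^\infty\frac{dr}{\sqrt{R_{M'}(r)}},\tag{18}
$$

with $R_{M'}\ge0$ on the whole range. This is immediate if $M'=M$, so assume $M'>M$. Introduce

$$
T=2v^2r^2+2M\bar m^2r-2v\dot r-\omega^2 .
$$

This is the classical Weierstrass variable for the radial quartic (see Ref. [11]). Appendix C verifies that $T=0$ and $\dot T=-2MD$ when $y=1+v$, and that

$$
\dot T^2=C_M(T)\equiv T^3+2\omega^2T^2+(\beta^4+4M^2\bar m^2K)T+4M^2D^2 .\tag{19}
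$$

Along the original geodesic, $T$ goes from $\infty$ to $0$, and afterwards $y$ goes from $1+v$ to $Y$. Therefore

$$
\tau_f\ge\int_0^\infty\frac{dT}{\sqrt{C_M(T)}}+\int_{1+v}^Y\frac{dy}{\sqrt{M^2y^4-hB}} .\tag{20}
$$

Both integrals decrease when $M$ is replaced by $M'$, and the second radicand becomes strictly positive.

Now follow Eq. (5) with mass $M'$ backward from $(r,y)=(1,Y)$. After a time equal to the second integral, the solution reaches $y=1+v$ at finite $r$. There $T=0$ and $\dot T<0$. Further back, $T$ grows, so the solution must blow up within a time given by the first integral.

During this last stage, $y$ cannot return to $1+v$, where $\dot y>0$. It cannot reach $0$, because $f(r,0)>0$. Also $r$ cannot reach $0$, because $f(0,y)=B>0$. Hence $r$ is unbounded above. The solution covers all of $[1,\infty)$ in a time no greater than $\tau_f$, which proves Eq. (18).

**Step 2: removing the spin.** Set

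$$
n=\delta^{-1/2},\qquad s=n\sqrt{1-\epsilon}\le n\le n_N,\qquad r=1+e^\xi/n,\qquad c=\cosh\xi ,
$$

and define

$$
F_t(c)=(t+c)^2-\frac Y2,\qquad U_t(c)=\frac{2tc+2c^2-1}{4} .
$$

With $\rho=r-1$, the radial potential is

$$
R_{M'}=(\delta+2\rho+\rho^2)^2-\rho(\rho+2\epsilon)\left[2\delta Y+\bar m^2\rho(2+\rho)\right].
$$

The reflection $\xi\to-\xi$ is the Couch–Torrence inversion [12], which preserves $R_{M'}/\rho^2$ when $\epsilon=\bar m=0$. In general, the even part of $n^2R_{M'}/(4\rho^2)$ is

$$
Z=F_n-\bar m^2U_n-\epsilon Ync-\epsilon\bar m^2\left(n^2+\tfrac12nc\right).
$$

Convexity of $x^{-1/2}$ and Eq. (18) give $\tau_f\ge n\int_0^\infty Z^{-1/2}d\xi$.

Compare $Z$ with $Z_0=F_s-\bar m^2U_s$. Since $n^2-s^2=\epsilon n^2$ and $2(n-s)\le\frac65\epsilon n$,

$$
Z-Z_0\le\epsilon n\left[n-\left(Y-\tfrac65\right)c\right].
$$

If $n\le Y-\frac65$, then $Z\le Z_0$ pointwise. This covers all $N\ge1$.

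Otherwise $N=0$ and $2.5<n<3.07<10/\pi$, so $Z-Z_0\le\frac52\epsilon n(4/\pi-c)$. In this case $s^2\ge n^2/2>Y/2$, so the quadratic $Z_0(c)$ has positive coefficients and $c^3Z_0^{-3/2}$ increases with $c$. Because $\int_0^\infty(4/\pi-c)c^{-3}d\xi=0$, it follows that $\int_0^\infty(Z-Z_0)Z_0^{-3/2}d\xi\le0$. We then apply $Z^{-1/2}\ge Z_0^{-1/2}-\frac12(Z-Z_0)Z_0^{-3/2}$.

In both cases,

$$
\tau_f\ge n\int_0^\infty\frac{d\xi}{\sqrt{F_s-\bar m^2U_s}} .\tag{21}
$$

The radicand is nonnegative, and a zero would make the integral diverge. It is therefore positive, and so is $F_t$ for every $t\ge s$.

The polar quantities depend on the same parameter $s$. At $w=1\pm v$ we have $h(w)=0$, and hence $n^2B(w)=2(s^2w^2+Y-w)$. Together with Eq. (17), this gives

$$
\begin{gathered}
n^2\omega^2\ge2(s^2+Y-1),\qquad n^4\beta^4=4\Pi,\\
\Pi=\Pi_0-\bar m^2\left[2(Y+1)s^2-1\right]+\bar m^4s^4,\qquad \Pi_0=Y(4s^2+Y-2).
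\end{gathered}\tag{22}
$$

For the photon of Eq. (11), $s=n_N$ and $\bar m=0$, and Eqs. (8), (21) and (22) are equalities. We denote its quantities by a star, so $n_*=n_N$ and $F_*=F_{n_*}$. Define

$$
A=\int_0^\infty\frac{d\xi}{\sqrt{F_*}},\quad \langle g\rangle=\frac1A\int_0^\infty\frac{g\,d\xi}{\sqrt{F_*}},\quad S(t)=\left\langle\frac{t+c}{F_t}\right\rangle,\quad V=\left\langle\frac1{F_*}\right\rangle ,
$$

and $S_*=S(n_*)$. Equation (11) then reads

$$
\sqrt{2(n_*^2+Y-1)}\,A=(N+1)\pi .\tag{23}
$$

**Step 3: the case $N\ge1$.** Drop the mass term in Eq. (21) and use $\pi/\hat G_\theta\ge\omega$. As functions of $s$, $\sqrt{F_s}$ is concave and $\sqrt{s^2+Y-1}$ is convex. Their tangents at $n_*$, followed by Jensen's inequality, give

$$
\frac{\tau_f}{(N+1)\hat G_\theta}\ge\frac{1-(n_*-s)\,n_*/(n_*^2+Y-1)}{1-(n_*-s)S_*},
$$

with positive denominator. It suffices to show

$$
n_*S_*\ge\frac{n_*^2}{n_*^2+Y-1}=\frac{2}{(1-\delta_N)(3-\delta_N)} .
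$$

The right side is below $0.676$, because $\delta_N<0.01$.

Integrating $d(\sinh\xi/\sqrt{F_*})/d\xi$ from $0$ to $\infty$ yields the identity

$$
\left(n_*^2+\tfrac12Y-1\right)S_*=n_*-A^{-1}+n_*YV .
$$

We have $0.49n_*^2\le Y\le n_*^2/2$. Hence $F_*\ge\frac34(n_*+c)^2$, and so $V\ge\frac34S_*^2$. Equation (23) gives $A^{-1}\le\sqrt3\,n_*/(2\pi)$. Substituting these estimates,

$$
n_*S_*\ge0.579+0.294\,(n_*S_*)^2\ge0.579+0.294\,(0.579)^2>0.677 .
$$

This proves Eq. (16) for $N\ge1$.

**Step 4: the case $N=0$.** Here we use the stronger polar bound in Eq. (8):

$$
\frac{\pi\tau_f}{\hat G_\theta}\ge\left[2(s^2+Y-1)\right]^{1/8}(4\Pi)^{3/16}\int_0^\infty\frac{d\xi}{\sqrt{F_s-\bar m^2U_s}} .
$$

The ratio $U_t/F_t$ decreases with $t$, since its derivative has the sign of $(t+c)-c(t+c)^2-cY/2<0$. Divide by Eq. (23), take logarithms, and apply Jensen's inequality. With $W=\langle U_*/F_*\rangle$, the result is

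$$
\begin{aligned}
\ln\frac{\tau_f}{\hat G_\theta}\ge{}&\int_s^{n_*}\left[S(t)-\frac{t}{4(t^2+Y-1)}-\frac{3t}{2(4t^2+Y-2)}\right]dt\\
&+\frac3{16}\ln\frac{\Pi}{\Pi_0}-\frac12\ln(1-W\bar m^2).
\end{aligned}\tag{24}
$$

Appendix B establishes

$$
S(t)\ge\frac1{1.66+1.2t}\quad(s\le t\le n_*),\qquad W>0.23 .\tag{25}
$$

Insert the first estimate into the integrand of Eq. (24), and replace $Y$ by the smaller value $3.7$. After clearing positive denominators, the numerator is

$$
\begin{aligned}
&8t^4-33.2t^3+57.04t^2-59.428t+36.72\\
&\qquad=8(t^2-2.075t+0.5)^2+(14.595t^2-42.828t+34.72).
\end{aligned}
$$

The last quadratic has negative discriminant, so the first line of Eq. (24) is nonnegative.

For the second line, Taylor's theorem gives $(1-W\bar m^2)^{8/3}\le1-0.61\bar m^2+0.12\bar m^4$. By Eq. (22), it suffices that

$$
(0.61-0.12\bar m^2)\Pi_0-2(Y+1)s^2+1+\bar m^2s^4\ge0 .
$$

This is linear in $\bar m^2$, so we check the endpoints, using $3.73<Y<3.77$ and $s<3.07$:

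$$
\begin{aligned}
\bar m=0:&\quad 1+0.61Y(Y-2)-(2-0.44Y)s^2>4.9-3.4,\\
\bar m=1:&\quad (s^2-1-0.02Y)^2+1+0.49Y(Y-2)-(1+0.02Y)^2>4.1-1.2 .
\end{aligned}
$$

Both are positive. Thus $\tau_f\ge\hat G_\theta$, which completes the proof of Eq. (12). ∎

*Discussion —* Equation (13) is the optimal crossing bound for a BH with an RD. It supports the conclusion of Ref. [7] that such systems are poor colliders, and it shows that detuning, reflection and non-extremal spin offer no escape. Asymptotically, each additional crossing raises the maximal $\gamma$ by $e^\pi$, a factor familiar from photon-ring lensing [13].

For equal masses $m$ and infall from rest, $E_{\rm cm}\le m\sqrt{2(1+\Gamma_N)}$. The first impact therefore has $E_{\rm cm}<7.78\,m$, or $7.3$ GeV for protons. The value $E_{\rm cm}=100\,m$ discussed in Ref. [6] requires at least two prior crossings, and a $10$ TeV proton–proton collision requires at least five. If each crossing is survived with probability at most $e^{-\tau_{\rm d}}$, the probability of reaching a given $\gamma>30$ unscattered is at most $(\gamma/30)^{-\tau_{\rm d}/\pi}$.

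Three questions remain open.

First, what is the optimal bound at fixed spin or fixed $\bar m$? Equation (13) holds in each such case, but we have shown it to be sharp only when extremal spin and $\bar m\to0$ are allowed.

Second, what is the exact bound for two particles from infinity? Equation (15) determines it only up to an additive constant independent of $N$.

Third, how does the bound change for realistic disks? We have treated test particles on geodesics and counted all crossings. A transparent region of the disk would make some crossings harmless, and daughters of earlier collisions need not obey Eq. (12).

*Appendix A: Disk particles —* A retrograde circular orbit [14] has $y=P/\Delta=(1-2/r-a/r^{3/2})^{-1}$. This is below $1.7$ for $r\ge6$, so Eq. (9) holds outside the MSCO.

Let $r_I\in[6,9]$ be the MSCO radius, and put $t=\sqrt{3r_I-2}=4+q$ with $q\in[0,1]$. The plunge has $R=(\bar m^2-1)r(r_I-r)^3$, with [14,15]

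$$
a=\frac{q\sqrt{r_I}}3\le q,\qquad \bar m^2=1+\frac2{t^2}\ge\frac{27}{25},\qquad b\equiv a-\lambda=\frac{r_I^{3/2}}t .
$$

Since $\bar m>1$, we have $h>0$, and $f$ is convex in $r$. Wherever $\dot y=-\frac12\partial_rf\ge0$, it follows that $f(r_{\rm H},y)\ge0$. That is,

$$
y\le y_{\rm H}\equiv\frac{b^2+\bar m^2r_{\rm H}^2}{2(r_{\rm H}^2+ab)} .
$$

The plunge starts with $y<1.7$, so it suffices to prove $y_{\rm H}\le189/80$. This is equivalent to

$$
\left(\frac{r_I}{t}\right)^2\left(6-\frac{109}{30}q-\frac{149}{120}q^2\right)\le\left(\frac{189}{40}-\bar m^2\right)r_{\rm H}^2 .
$$

Convexity in $t$ gives $(r_I/t)^2\le2.25+0.99q$ and $189/40-\bar m^2\ge3.6+0.045q$. Also $r_{\rm H}^2\ge4-3a^2\ge4-3q^2$. The right side therefore exceeds the left by at least

$$
(1-q)(0.9+3.315q-1.09425q^2)\ge0 .
$$

The second bound in Eq. (9) follows from the first and $\bar m^2\ge27/25$. Both are equalities at $q=1$, $r=r_{\rm H}$.

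*Appendix B: Estimates for the extremal photon —* Along the photon family of Eq. (10), put $n=\delta^{-1/2}$, $Y=(n-n^{-1})^2/2$ and $F=(n+c)^2-Y/2$. Define

$$
A=\int_0^\infty\frac{d\xi}{F^{1/2}},\quad I_0=\int_0^\infty\frac{d\xi}{F^{3/2}},\quad I_1=\int_0^\infty\frac{(n+c)\,d\xi}{F^{3/2}},\quad J_k=\int_0^\infty\frac{d\xi}{(n+c)^k}.
$$

Then $\Phi=A\sqrt{3n^2-4+n^{-2}}$. Both factors $n+c\pm\sqrt{Y/2}$ of $F$ increase with $n$, so $A$, $I_0$ and $I_1$ decrease along the family. The $J_k$ are elementary:

$$
J_1=\frac{\operatorname{arccosh}n}{\sqrt{n^2-1}},\quad J_2=\frac{nJ_1-1}{n^2-1},\quad J_{k+1}=\frac{(2k-1)nJ_k-(k-1)J_{k-1}}{k(n^2-1)}\quad(k\ge2).
$$

Since $F\ge\frac34(n+c)^2$, we have $\Phi\le2nJ_1$. At $n=10$ this is below $6.02<2\pi$, so $n_N>10$ for $N\ge1$.

For $N=0$ we use the following rounded values.

| $n$ | $J_1$ | $J_2$ | $J_3$ | $J_4$ | $J_5$ | $J_6$ | $J_7$ |
|---|---|---|---|---|---|---|---|
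| 3.06 | 0.616782 | 0.106097 | 0.021354 | 0.004564 | 0.001007 | 0.000227 | 0.000052 |
| 3.07 | 0.615723 | 0.105671 | 0.021217 | 0.004524 | 0.000996 | 0.000224 | 0.000051 |

At these two points, $Y/2=1.86760$ and $1.88275$, and $\sqrt{3n^2-4+n^{-2}}=4.9191$ and $4.9377$. Write $F=(n+c)^2(1-x)$. Then $0\le x\le0.114$, and on this range

$$
\tfrac38x^2\le(1-x)^{-1/2}-1-\tfrac12x\le0.42x^2,\qquad \tfrac{15}8x^2\le(1-x)^{-3/2}-1-\tfrac32x\le2.2x^2 .
$$

Integrating term by term gives

$$
\begin{aligned}
n=3.06:&\quad A<0.6383,\quad I_1<0.1207,\quad \Phi<3.140,\\
n=3.07:&\quad A>0.6370,\quad I_1>0.1199,\quad I_0>0.0243,\quad \Phi>3.145 .
\end{aligned}
$$

Hence $3.06<n_0<3.07$, which gives the stated ranges of $y_0$ and $\Gamma_0$. By monotonicity,

$$
0.1878<S_*=I_1/A<0.1895,\qquad V=I_0/A>0.038 .
$$

We can now prove Eq. (25). The identity $4U_*=2F_*-2n_*(n_*+c)+Y-1$ gives

$$
W=\tfrac12-\tfrac12n_*S_*+\tfrac14(Y-1)V>0.23 .
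$$

Next, let $X=n_*+c\pm\sqrt{Y/2}$, and extend the average equally over the two signs. With $d=n_*-t$, we have $X-d>0$ and $S(t)=\langle(X-d)^{-1}\rangle$. Moreover,

$$
\langle X^{-2}\rangle=V+Y\langle F_*^{-2}\rangle\ge V+YV^2>1.2\,S_*^2 .
$$

The Cauchy–Schwarz inequality gives $S_*^2\le S(t)\left(S_*-d\langle X^{-2}\rangle\right)$. Therefore $1/S(t)\le5.325-1.2d<1.66+1.2t$.

It remains to prove Eq. (14) for $N\ge1$. With $\kappa^2=\ell(3+\delta)\ge3\ell^2$, Eq. (6) gives

$$
\Phi=\omega\int_0^Y\frac{dy}{\sqrt{2\ell^2y+\kappa^2y^2+2\delta y^3}},\qquad 1-\frac\delta3\le\frac\omega\kappa\le1 .
$$

Without the cubic term, the integral is $\kappa^{-1}\operatorname{arccosh}(1+\kappa^2Y/\ell^2)\ge\kappa^{-1}\ln6Y$. The cubic term lowers the integrand by at most $\delta/\kappa^3$, and hence the integral by at most $1/(6\kappa)$. For $\delta<0.01$,

$$
\ln6Y\le\Phi+\frac16+\frac\delta3\ln\frac3\delta<\Phi+0.1857 .
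$$

Thus $\Gamma_N<6.4\,y_N+5.4<29.73\,e^{\pi N}+5.4<30\,e^{\pi N}$.

The same estimate justifies dominated convergence in $t=y/Y$ as $\delta\to0$:

$$
\Phi-\ln6Y\ \longrightarrow\ \int_0^1\left[\left(1+\frac t3\right)^{-1/2}-1\right]\frac{dt}t=-\ln\frac{7+4\sqrt3}{12}.
$$

This gives the limit in Eq. (14).

*Appendix C: The Weierstrass variable —* The radial potential expands as

$$
R=v^2r^4+2M\bar m^2r^3-\omega^2r^2+2MKr-a^2\eta .
$$

Differentiating $T$ with $\ddot r=R'/2$ and $\dot r^2=R$ gives

$$
\dot T=2M\bar m^2(\dot r-vr^2)-2v(rT+MK),\qquad \ddot T=\tfrac32T^2+2\omega^2T+\tfrac12\beta^4+2M^2\bar m^2K .
$$

At $y=w=1+v$, Eqs. (4) and (5) give $2Mrw^2=B(w)$ and $\dot r-vr^2=-\Lambda-K/w$. Substitution yields $T=0$ and $\dot T=-2MD$. Integrating the second equation from this point gives Eq. (19).

---

**References**

[1] M. Bañados, J. Silk and S. M. West, Phys. Rev. Lett. **103**, 111102 (2009).

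[2] E. Berti, V. Cardoso, L. Gualtieri, F. Pretorius and U. Sperhake, Phys. Rev. Lett. **103**, 239001 (2009).

[3] T. Jacobson and T. P. Sotiriou, Phys. Rev. Lett. **104**, 021101 (2010).

[4] M. Patil *et al.*, "Timescale for trans-Planckian collisions in Kerr spacetime," arXiv:1503.08331.

[5] T. Harada and M. Kimura, Phys. Rev. D **83**, 024002 (2011); **83**, 084041 (2011).

[6] A. Mummery and J. Silk, Phys. Rev. Lett. **134**, 221401 (2025), arXiv:2506.01437.

[7] D. E. A. Gates, "Black Holes with Accretion Disks as High-Energy Particle Colliders," arXiv:2509.19435.

[8] B. Carter, Phys. Rev. **174**, 1559 (1968).

[9] Y. Mino, Phys. Rev. D **67**, 084027 (2003).

[10] C. T. Cunningham, Astrophys. J. **202**, 788 (1975).

[11] A. Cieślik, E. Hackmann and P. Mach, "Kerr Geodesics in Terms of Weierstrass Elliptic Functions," arXiv:2305.07771.

[12] W. E. Couch and R. J. Torrence, Gen. Relativ. Gravit. **16**, 789 (1984).

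[13] M. D. Johnson *et al.*, "Universal Interferometric Signatures of a Black Hole's Photon Ring," arXiv:1907.04329.

[14] J. M. Bardeen, W. H. Press and S. A. Teukolsky, Astrophys. J. **178**, 347 (1972).

[15] A. Mummery and S. Balbus, Phys. Rev. Lett. **129**, 161101 (2022).
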